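\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\helix}{\hslash}
\newcommand{\heLex}{\hslash_{\mathrm{lex}}}
\newcommand{\DeltaUp}{\Delta^{\mathrm{up}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\parindent0mm
\parskip1ex

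\title[A short proof of the Altmann--Witt theorems]
{Exceptional sequences on toric varieties of Picard rank two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann and Witt classified the exceptional sequences of line bundles of
maximal length on smooth projective toric varieties of Picard rank two.
They showed that these sequences can be ordered lexicographically, lie in
a strip of bounded size, and are full. We give a short proof of all these
results. It rests on one linear form on the Picard lattice and one
inequality that is invariant under the helix operator. On a product of
two projective spaces it also shows that every exceptional sequence of
line bundles, maximal or not, can be ordered lexicographically.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maximal and full sequences}
Let $X$ be a smooth projective toric variety over an algebraically closed
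field, and let $\CD(X)$ be its bounded derived category. Line bundles
$\CL_0,\ldots,\CL_N$ on $X$ form an \emph{exceptional sequence} if
$\Ext^\bullet(\CL_j,\CL_i)=0$ for $i<j$. All exceptional sequences in this
paper consist of line bundles. The sequence is \emph{full} if it generates
$\CD(X)$, and \emph{maximal} if $N+1$ is the rank of $K_0(X)$.

A full sequence gives a basis of $K_0(X)$, so it is maximal. Kuznetsov
conjectured the converse for categories that have a full exceptional
sequence~\cite{Kuz}. This fails on a rational surface, by Krah~\cite{Kra}.
For line bundles on toric varieties of Picard rank two it holds, as part
of the structure theory of Altmann and Witt~\cite{AW}. We reprove their
Theorems A--E.

\subsection{The setting}\label{subsec:setting}
By Kleinschmidt~\cite{Kle}, every smooth projective toric variety of
Picard rank two is a projective bundle
\[
\pi\colon X=\PP(\CE)\to\PP^{\ell_1-1},\qquad
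\CE=\bigoplus_{j=1}^{\ell_2}\CO(-c^j),\qquad 0=c^1\geq\ldots\geq c^{\ell_2},
\]
with $\ell_1,\ell_2\geq2$. Our convention is $\pi_*\CO_\pi(1)=\CE$. The rank
of $K_0(X)$ is $\ell_1\ell_2$. We identify $\Pic(X)$ with $\Z^2$ via
$\CO(a,b)=\pi^*\CO(a)\otimes\CO_\pi(b)$ and put
\[
\alpha:=-c^{\ell_2},\qquad \beta:=-\textstyle\sum_jc^j,\qquad
\omega:=[-K_X]=(\ell_1-\beta,\ell_2).
\]
Sequences are written $s=(s_0,\ldots,s_N)$ with $s_i=(a_i,b_i)$.

We use the terminology of \cite{AW}. The \emph{product case} is $c=0$, and
the \emph{twisted case} is $c\neq0$. The \emph{vertical order} on $\Z^2$
compares first $b$ and then $a$. An exceptional sequence is
\emph{vertically orderable} if it is still exceptional when put in this
order. Its \emph{height} is $H(s)=\max b_i-\min b_i+1$. Exchanging the
coordinates defines the \emph{horizontal order}, \emph{horizontally
orderable} sequences and the \emph{width} $W(s)$. In the product case,
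every vertical statement has a horizontal version, obtained by exchanging
the two factors of $X$.

\subsection{Order and size of maximal exceptional sequences}
The first two results describe how a maximal sequence lies in $\Z^2$.

{\bf Theorem A [see Theorems~\ref{thm:twisted} and~\ref{thm:product}].}
{\em In the twisted case, every maximal exceptional sequence is vertically
orderable. In the product case, every exceptional sequence is vertically
or horizontally orderable.}

{\bf Theorem B [see Theorems~\ref{thm:twisted} and~\ref{thm:product}].}
{\em In the twisted case, every maximal exceptional sequence $s$ has
$H(s)\leq2\ell_2$. In the product case, every exceptional sequence $s$ is
vertically orderable with $H(s)\leq2\ell_2-1$ or horizontally orderable
with $W(s)\leq2\ell_1-1$.}

In \cite{AW}, the orderability statements for products assume that $s$ is
maximal.

\subsection{The classification}
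By Theorems A and B, every maximal exceptional sequence is vertically
orderable of height at most $2\ell_2$, after exchanging the factors of a
product if necessary. So it suffices to describe these sequences.

A \emph{horizontal chain} is a set of $\ell_1$ consecutive points of a row.
A sequence is \emph{vertically trivial} if it consists of one horizontal
chain in each of $\ell_2$ consecutive rows. The \emph{helix operator} is
\[
\helix(s):=(s_1,\ldots,s_N,s_0+\omega).
\]
The operator $\heLex$ applies $\helix$, sorts the result vertically, and
translates its first member to the origin.

{\bf Theorem C [see Theorem~\ref{thm:helex}].}
{\em A vertically ordered maximal exceptional sequence of height at most
$2\ell_2$ becomes vertically trivial after at most $\ell_1\ell_2$
applications of $\heLex$.}

{\bf Theorem D [see Theorem~\ref{thm:class}].}
{\em The vertically ordered maximal exceptional sequences of height at most
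$2\ell_2$ that start at the origin correspond bijectively to the pairs of
an admissible set and a complementing partner.}

These pairs are described explicitly in Definition~\ref{def:adm}.

\subsection{Fullness}
The last result returns to Kuznetsov's question.

{\bf Theorem E [see Theorem~\ref{thm:full}].}
{\em On a smooth projective toric variety of Picard rank two, the full
exceptional sequences of line bundles are exactly the maximal ones.}

Before \cite{AW}, cases of small dimension were settled in
\cite{LYY,Lee}. Borisov and Wang~\cite{BW} treated strongly exceptional
sequences on toric Fano stacks of Picard rank at most two.

\subsection{The proof and its sources}
The proof in \cite{AW} runs through the product case and the twisted case
separately. Its twisted height bound inserts auxiliary configurations (the
$W$-ensembles) into the sequence and then uses a collapsing procedure to
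induct on $\ell_1$. We avoid this by two observations.
\begin{enumerate}
\item[(i)] Vertical orderability and the bound $H(s)\leq2\ell_2$ together
amount to one condition: $-\ell_2<b_j-b_i<2\ell_2$ for all $i<j$. This
condition is invariant under $\helix$, so one argument proves both
properties.
\item[(ii)] In a maximal sequence, the form
$\lambda(a,b)=a+\beta b/\ell_2$ increases in steps of $1$ along each
residue class of rows modulo $\ell_2$. This requires no information on
order or height.
\end{enumerate}
The classification then reduces to a single equivalence, and Theorems C--E
are proved for all $c$ at once.

Several ideas come from \cite{AW}. These are sorting by transpositions
(Proposition~5.3 and Lemma~5.5 there), moving a jump to the front and
testing it against one further member (Theorem~8.2), the argument for
Theorem~C, and the remark that C implies E (Remark~4.6). Observation (ii)
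refines their Lemmas~3.6 and~4.4, and it removes the height assumption from
their Proposition~5.11. Reduction to Orlov's sequences by helixing is also
used by Altmann, Hochenegger and Witt~\cite{AHW}. Yang~\cite{Yan} combines
it with sorting and the same normalisation of a jump to prove fullness on
point--hyperplane incidence varieties. Linear forms on the Picard group are
used to control strongly exceptional sequences in \cite{BH,BW}.

We assume no result of these papers. Besides Kleinschmidt's theorem and
standard sheaf cohomology, we use only the three classical facts stated in
Section~\ref{sec:full}.

\subsection{An example}\label{subsec:example}
Let $(\ell_1,\ell_2)=(3,2)$ and $c=(0,-1)$, so that $X$ is the blow-up of
$\PP^3$ in a point. Here $\omega=(2,2)$ and $\lambda=a+b/2$. By
Lemma~\ref{lem:locus} below,
\[
s=\big((0,0),\,(-1,1),\,(0,1),\,(0,2),\,(1,2),\,(0,3)\big)
\]
is a maximal exceptional sequence. Its height is $4=2\ell_2$. The form
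$\lambda$ takes the values $0,1,2$ on the even rows and
$-\frac12,\frac12,\frac32$ on the odd rows. Adding $\omega$ to the first
three members yields the vertically trivial set $\{0,1,2\}\times\{2,3\}$.

\subsection{Plan of the paper}
Sections~\ref{sec:locus} and~\ref{sec:seq} contain the lemmas. Theorems A
and B are proved in Section~\ref{sec:order}, Theorems C and D in
Section~\ref{sec:class}, and Theorem E in Section~\ref{sec:full}.

\section{Toric varieties of Picard rank two}\label{sec:locus}

\subsection{The co-immaculate locus}
Put
\[
\CI:=\{x\in\Z^2\mid \mathrm H^\bullet(X,\CO(-x))=0\},\qquad
\CH:=\{(a,b)\in\Z^2\mid 0<b<\ell_2\}.
\]
A sequence $s$ is exceptional if and only if all its \emph{differences}
$s_j-s_i$, $i<j$, lie in $\CI$. The set $\CI$ is known from \cite{ABKW}; we
include the computation.

\begin{lemma}\label{lem:locus}
We have $\CI=\omega-\CI$. Moreover, $\CI$ is the union of $\CH$ and the
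sets of points $(a,b)$ with
\begin{align}
b&\leq0, & -\alpha b&<a<\ell_1,\label{eq:down}\\
b&\geq\ell_2, & -\beta&<a<\ell_1-\beta-\alpha(b-\ell_2).\label{eq:up}
\end{align}
\end{lemma}

\begin{proof}
The symmetry is Serre duality. For $0<b<\ell_2$ we have
$R\pi_*\CO(-a,-b)=0$. For $b\leq0$, the direct image
$R\pi_*\CO(-a,-b)=(\Sym^{-b}\CE)(-a)$ is a sum of line bundles with least
degree $-a$ and greatest degree $-a-\alpha b$. On $\PP^{\ell_1-1}$, the
sheaf $\CO(t)$ has no cohomology exactly for $-\ell_1<t<0$. This gives
\eqref{eq:down}, and \eqref{eq:up} follows by symmetry.
\end{proof}

In the product case, this says
\begin{equation}\label{eq:cross}
(a,b)\in\CI\iff 0<a<\ell_1\ \text{ or }\ 0<b<\ell_2.
\end{equation}

\subsection{A linear form}
Outside $\CH$, we control $\CI$ by $\lambda(a,b):=a+\beta b/\ell_2$.

\begin{lemma}\label{lem:lambda}
Every $x=(a,b)\in\CI\setminus\CH$ satisfies $1\leq\lambda(x)\leq\ell_1-1$.
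If $c\neq0$ and $b<0$, then $\lambda(x)>1$.
\end{lemma}

\begin{proof}
The number $\beta/\ell_2$ is the average of the $-c^j$, whose minimum is $0$
and whose maximum is $\alpha$. So $0\leq\beta/\ell_2\leq\alpha$, and
$\beta/\ell_2<\alpha$ if $c\neq0$. For $b\leq0$, \eqref{eq:down} gives
\[
1\leq a+\alpha b\leq\lambda(x)\leq a\leq\ell_1-1,
\]
and the second inequality is strict if $c\neq0$ and $b<0$. For
$b\geq\ell_2$, apply this to $\omega-x$ and use $\lambda(\omega)=\ell_1$.
\end{proof}

\section{Exceptional sequences of line bundles}\label{sec:seq}

\subsection{The maximality condition}
For each residue $r$ modulo $\ell_2$, the members $s_i$ with $b_i\equiv r$
form a subsequence of $s$. We call it a \emph{strand}.

\begin{lemma}\label{lem:strand}
In a maximal exceptional sequence, every strand has $\ell_1$ members, and
$\lambda$ increases by exactly $1$ from each member to the next.
\end{lemma}

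\begin{proof}
A difference of two members of a strand has the form $(a,k\ell_2)$, so it
lies in $\CI\setminus\CH$. Its value $a+k\beta$ under $\lambda$ is an
integer, and it lies between $1$ and $\ell_1-1$ by Lemma~\ref{lem:lambda}.
Hence a strand has at most $\ell_1$ members, and if it has $\ell_1$, all
steps equal $1$. The $\ell_2$ strands have $\ell_1\ell_2$ members in total,
so each has $\ell_1$.
\end{proof}

\subsection{Narrow sequences and the helix operator}
The following notion combines order and height.

\begin{definition}
An exceptional sequence is \emph{vertically narrow} if
\[
-\ell_2<b_j-b_i<2\ell_2\qquad\text{for all }i<j.
\]
In the product case, it is \emph{horizontally narrow} if
$-\ell_1<a_j-a_i<2\ell_1$ for all $i<j$.
\end{definition}

\begin{lemma}\label{lem:inv}
Let $s$ be exceptional. Let $s'$ be a translate of $s$, or $\helix(s)$, or
an exceptional reordering of $s$. Then $s'$ is exceptional, and it is
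vertically narrow if and only if $s$ is. In the product case, the same holds
for horizontal narrowness.
\end{lemma}

\begin{proof}
A translation changes no difference. The operator $\helix$ replaces each
difference $x=s_j-s_0$ by $\omega-x$ and keeps the others. Both $\CI$ and
the strip $-\ell_2<b<2\ell_2$ are invariant under $x\mapsto\omega-x$.

An exceptional reordering can replace a difference $x=(a,b)$ by $-x$ only if
both lie in $\CI$. Since $\lambda>0$ on $\CI\setminus\CH$, one of them then
lies in $\CH$. So $|b|<\ell_2$, and both lie in the strip. The last
assertion follows by exchanging the factors.
\end{proof}

\subsection{Sorting}
A \emph{jump} is a pair of neighbours $s_i,s_{i+1}$ with
$b_{i+1}\leq b_i-\ell_2$.

\begin{lemma}\label{lem:sort}
Let $s$ be an exceptional sequence.
\begin{enumerate}
\item[(i)] Some exceptional reordering of $s$ has a jump or is vertically
ordered.
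\item[(ii)] The sequence $s$ is vertically narrow if and only if it is
vertically orderable and $H(s)\leq2\ell_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose an exceptional order that maximises $\sum_i i\,b_i$, and suppose
that it has no jump. If $b_i>b_{i+1}$, then $s_i-s_{i+1}\in\CH$. Exchanging
these neighbours would then preserve exceptionality and increase the sum.
Hence $b_0\leq\ldots\leq b_N$. Within each row the $a_i$ increase, by
\eqref{eq:down}.

(ii) If $s$ is vertically narrow, then by Lemma~\ref{lem:inv} no exceptional
reordering has a jump. So $s$ is vertically orderable by (i). For both
implications we may therefore assume, again by Lemma~\ref{lem:inv}, that $s$
is vertically ordered. Narrowness then means $b_N-b_0<2\ell_2$.
\end{proof}

\section{Lexicographic order and the height bound}\label{sec:order}

\subsection{Sequences that are not narrow}
This is the main step of the proof.

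\begin{proposition}\label{prop:key}
Let $s$ be an exceptional sequence that is not vertically narrow. If
$c\neq0$, then $s$ is not maximal. If $c=0$, then $s$ is horizontally narrow.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inv} we are free to translate, to apply $\helix$, and to
pass to another exceptional order. By Lemma~\ref{lem:sort}(i) we may assume
that $s$ has a jump or is vertically ordered. In the second case
$b_N-b_0\geq2\ell_2$, so the last two members $s_N,\,s_0+\omega$ of
$\helix(s)$ form a jump. Thus we obtain a jump in both cases. We move it to
the front by a power of $\helix$ and translate, so that
\[
s_0=0,\qquad b_1\leq-\ell_2.
\]

{\em Case 1:} $c\neq0$. Suppose that $s$ is maximal, and let $s_j$ be the
second member of the strand of $s_0$. Then $s_j\in\CI\setminus\CH$, and
$\lambda(s_j)=1$ by Lemma~\ref{lem:strand}. Lemma~\ref{lem:lambda} gives
$b_j\geq0$. Hence $j>1$, and both $s_1$ and $s_j-s_1$ lie in
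$\CI\setminus\CH$. The same lemma yields the contradiction
\[
1=\lambda(s_j)=\lambda(s_1)+\lambda(s_j-s_1)\geq2.
\]

{\em Case 2:} $c=0$. For $i>0$, apply \eqref{eq:cross} to $s_i-s_0$ if
$b_i\leq0$, and to $s_i-s_1$ if $b_i>0$. This gives $0<a_1<\ell_1$ and, for
all $i\geq0$,
\[
b_i\leq0\ \Rightarrow\ 0\leq a_i<\ell_1,\qquad\quad
b_i>0\ \Rightarrow\ a_1<a_i<a_1+\ell_1.
\]
In particular, $0\leq a_i<a_1+\ell_1<2\ell_1$ for all $i$, so
$a_j-a_i<2\ell_1$. Suppose that $a_j-a_i\leq-\ell_1$ for some $i<j$. Then
$a_i\geq\ell_1$ and $a_j<a_1$, which forces $b_i>0\geq b_j$. So both
coordinates of $s_j-s_i$ are negative, contrary to \eqref{eq:cross}.
\end{proof}

\subsection{The twisted case}
Proposition~\ref{prop:key} shows that maximal sequences are vertically
narrow if $c\neq0$. By Lemma~\ref{lem:sort}(ii), this proves the following.

\begin{theorem}[Theorems A and B, twisted version]\label{thm:twisted}
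For $c\neq0$, every maximal exceptional sequence $s$ is vertically orderable
and satisfies $H(s)\leq2\ell_2$.\qed
\end{theorem}

\subsection{The product case}
Here the bound improves by one.

\begin{theorem}[Theorems A and B, product version]\label{thm:product}
For $c=0$, every exceptional sequence $s$ is vertically orderable with
$H(s)\leq2\ell_2-1$ or horizontally orderable with $W(s)\leq2\ell_1-1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key} and symmetry, we may assume that $s$ is
vertically narrow. By Lemma~\ref{lem:sort}(ii), we may take it to be
vertically ordered with $s_0=0$, and only the case $H(s)=2\ell_2$ remains.
Then $b_N=2\ell_2-1$, so $0<a_N<\ell_1$. Applying \eqref{eq:cross} to
$s_N-s_i$ and to $s_i-s_0$, respectively, gives
\[
b_i<\ell_2\ \Rightarrow\ a_N-\ell_1<a_i<a_N,\qquad\quad
b_i\geq\ell_2\ \Rightarrow\ 0<a_i<\ell_1.
\]
Thus $|a_i|<\ell_1$ for all $i$, and $W(s)\leq2\ell_1-1$. Moreover,
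$a_j-a_i>-\ell_1$ for $i<j$. Indeed, either $s_i$ and $s_j$ fall under the
same alternative, or $a_i<a_N<\ell_1$ and $a_j>0$. So $s$ is horizontally
narrow. It is horizontally orderable by the horizontal version of
Lemma~\ref{lem:sort}(ii).
\end{proof}

\section{The classification}\label{sec:class}
From now on $c$ is arbitrary. We write $[p,q]$ for an interval of integers
and put $J:=[\ell_2,2\ell_2-1]$.

\subsection{HeLexing}
By Lemmas~\ref{lem:inv} and~\ref{lem:sort}(ii), the operator $\heLex$ maps
the set of vertically narrow exceptional sequences to itself. So it can be
iterated on this set.

\begin{theorem}[Theorem C]\label{thm:helex}
Let $s$ be a vertically ordered maximal exceptional sequence with
$H(s)\leq2\ell_2$. Then $\heLex^t(s)$ is vertically trivial for some
$t\leq\ell_1\ell_2$.
\end{theorem}

\begin{proof}
Assume $s_0=0$ and omit the translations in $\heLex$, which do not affect
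the claim. Let $t\leq\ell_1\ell_2$ be the number of members in the rows
$0,\ldots,\ell_2-1$. All other members lie in $\Z\times J$. Each of the first
$t$ steps adds $\omega$ to one of these $t$ members and thereby moves it into
$\Z\times J$. After that, each strand lies in a single row of $\Z\times J$,
so it is a horizontal chain by Lemma~\ref{lem:strand}.
\end{proof}

\begin{remark}
In the twisted case, the height assumption holds automatically. In the
product case it is also made in \cite[Theorem~7.2]{AW}, in the stricter form
$H(s)\leq2\ell_2-1$, and it cannot be dropped. For example,
$s=\big((0,0),(0,1),(1,4),(1,5)\big)$ on $\PP^1\times\PP^1$ is vertically
ordered, but $\helix(s)$ is not vertically orderable. By
Theorem~\ref{thm:product}, the horizontal version of
Theorem~\ref{thm:helex} applies to all such sequences.
\end{remark}

\subsection{Admissible sets and complementing partners}
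Let $\DeltaUp$ be the part \eqref{eq:up} of $\CI$. For $Z\subseteq\Z^2$, put
$Z_k:=\{a\in\Z\mid(a,k)\in Z\}$. The next definition follows
\cite[Subsections~7.2 and~10.2]{AW}; see also Remark~\ref{rem:top}.

\begin{definition}\label{def:adm}
A set $\CX\subseteq\DeltaUp$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\CX_k=\varnothing$ for $k\geq2\ell_2$;
\item[(A2)] every nonempty $\CX_k$ is an interval;
\item[(A3)] $x\in\CX_{k+1}$ with $k\geq\ell_2$ implies
$[x,x+\alpha]\subseteq\CX_k$;
\item[(A4)] $\ell_1-1-\beta\in\CX_{\ell_2}$, unless $\CX=\varnothing$.
\end{enumerate}
A set $\CY\subseteq\Z\times J$ is a \emph{complementing partner} of $\CX$ if
\begin{enumerate}
\item[(C1)] for each $k\in J$, the set $\CY_k\cup\CX_k$ consists of $\ell_1$
consecutive integers, and $y<x$ for all $y\in\CY_k$ and $x\in\CX_k$;
\item[(C2)] $\min\CY_{\ell_2}=-\beta$ in case $\CX=\varnothing$.
\end{enumerate}
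\end{definition}

\begin{theorem}[Theorem D]\label{thm:class}
The assignment
\[
(\CX,\CY)\ \longmapsto\ s=\big(\CY+(\beta,-\ell_2)\big)\cup\CX,
\]
with $s$ in vertical order, is a bijection from the pairs of an admissible
set and a complementing partner to the vertically ordered maximal
exceptional sequences with $s_0=0$ and $H(s)\leq2\ell_2$.
\end{theorem}

\begin{proof}
The formula is a bijection from all pairs of subsets
$\CX,\CY\subseteq\Z\times J$ to all subsets
$s\subseteq\Z\times[0,2\ell_2-1]$. If $s$ is a sequence as in the theorem,
then $\CX\subseteq\DeltaUp$ because $s_0=0$. Also (C1) holds: since
$\lambda(\beta,-\ell_2)=0$, it is Lemma~\ref{lem:strand} for the strand in
the rows $k-\ell_2$ and $k$.

For both directions we may therefore assume $\CX\subseteq\DeltaUp$ and (C1).
Then $s$ has $\ell_1\ell_2$ members, and (A1) and (A2) hold. The rows of
$\DeltaUp$ have fewer than $\ell_1$ points. So for each $j\in J$ we have
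$\CY_j\neq\varnothing$ and
\begin{equation}\label{eq:XY}
\CX_j=\{x\in\Z\mid y<x<y+\ell_1\text{ for all }y\in\CY_j\}.
\end{equation}

We claim that $s$ is exceptional if and only if (A3) holds. A difference
within a row lies in $\CI$ by (C1) and \eqref{eq:down}. A difference between
distinct rows less than $\ell_2$ apart lies in $\CH$. The remaining
differences are
\[
(x,k)-(y+\beta,\,j-\ell_2)\qquad
\text{with } j\leq k\text{ in }J,\quad x\in\CX_k,\quad y\in\CY_j.
\]
By \eqref{eq:up}, such a difference lies in $\CI$ if and only if $y<x$ and
$x+\alpha(k-j)<y+\ell_1$. By \eqref{eq:XY}, exceptionality is thus
equivalent to
\[
[x,\,x+\alpha(k-j)]\subseteq\CX_j\qquad
\text{for all } j\leq k\text{ in }J\text{ and all }x\in\CX_k.
\]
This is trivial for $k=j$. For $k=j+1$ it is (A3), and the other cases
follow from (A3) by iteration. This proves the claim.

Finally, assume (A3). The condition $s_0=0$ means $\min\CY_{\ell_2}=-\beta$.
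For $\CX=\varnothing$ this is (C2). Otherwise $\CX_{\ell_2}\neq\varnothing$
by (A3), and by (C1) the condition means
$\max\CX_{\ell_2}=\ell_1-1-\beta$. This is (A4), since the bottom row of
$\DeltaUp$ ends at $\ell_1-1-\beta$.
\end{proof}

\begin{remark}\label{rem:top}
We have $H(s)\leq2\ell_2-1$ exactly when $\CX_{2\ell_2-1}=\varnothing$.
Adding this condition to (A1) recovers \cite[Theorem~7.7]{AW} in the product
case. In the twisted case the row $2\ell_2-1$ must be allowed, as the
example in Subsection~\ref{subsec:example} shows. This agrees with
Theorem~D in the introduction of \cite{AW}, and their condition (Ai) has to
be read in this way when $c\neq0$.
\end{remark}

\section{Generating the derived category}\label{sec:full}
We use three classical facts.
\begin{enumerate}
\item[(i)] Any $\ell_1$ line bundles of consecutive degrees generate
$\CD(\PP^{\ell_1-1})$ \cite{Bei}.
\item[(ii)] The categories $\pi^*\CD(\PP^{\ell_1-1})\otimes\CO_\pi(b)$, for
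any $\ell_2$ consecutive values of $b$, generate $\CD(X)$ \cite{Orl}.
\item[(iii)] A subcategory $\CA\subseteq\CD(X)$ generated by an exceptional
sequence gives semiorthogonal decompositions
$\CD(X)=\langle\CA^\perp,\CA\rangle=\langle\CA,{}^\perp\!\CA\rangle$
\cite{Bon}. Here $\CA^\perp$ and ${}^\perp\!\CA$ consist of the objects $F$
with $\Ext^\bullet(\CA,F)=0$ and $\Ext^\bullet(F,\CA)=0$, respectively.
\end{enumerate}

\begin{theorem}[Theorem E]\label{thm:full}
An exceptional sequence of line bundles on $X$ is full if and only if its
length is $\ell_1\ell_2$.
\end{theorem}

\begin{proof}
We first recall why an exceptional sequence $s$ is full if and only if
$\helix(s)$ is. Let $\CA=\langle\CO(s_1),\ldots,\CO(s_N)\rangle$. By (iii),
$s$ is full if and only if $\CA^\perp=\langle\CO(s_0)\rangle$, and
$\helix(s)$ is full if and only if
${}^\perp\!\CA=\langle\CO(s_0+\omega)\rangle$. These conditions are
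equivalent, because ${}^\perp\!\CA=\CA^\perp\otimes\CO(-K_X)$ by Serre
duality. Translation and reordering do not affect fullness either.

Now let $s$ be maximal. By Theorems~\ref{thm:twisted} and~\ref{thm:product},
after exchanging the factors of a product if necessary, we may assume that
$s$ is vertically ordered with $H(s)\leq2\ell_2$. By
Theorem~\ref{thm:helex} and the previous paragraph, we may assume that $s$ is
vertically trivial. Then $s$ is full by (i) and (ii).

Conversely, a full sequence gives a basis of $K_0(X)\cong\Z^{\ell_1\ell_2}$.
\end{proof}

\end{document}
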